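\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}
\newenvironment{proofofclaim}{\noindent\textsc{Proof of the Claim:}}{\hfill$\Diamond$\medskip}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tww}{tww}
\DeclareMathOperator{\otww}{otww}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\gn}{gn}

\title{A tree with $t$ apices can have twin-width at least $2^t-1$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
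For every integer $t \geq 2$, we give a one-page proof that adding $t$ vertices to a tree can raise its twin-width to at least $2^t-1$.
This implies the theorem of Bonnet and Déprés, whose bound is $2^{(1-\varepsilon)t}$ for $t>1/\varepsilon$, along with its consequences for treewidth, grid number, oriented twin-width, and apices.
We keep their construction and analyze it by counting: a contraction sequence of smaller width would yield subsets of a tree that have few boundary edges and too many different sizes.
\end{abstract}

\section{Introduction}\label{sec:intro}

The twin-width of a graph, defined by Bonnet, Kim, Thomassé, and Watrigant~\cite{tww1}, measures the errors made when its vertices are merged, two at a time, until only one is left.
Each stage of such a \emph{contraction sequence} is recorded by a \emph{trigraph}, whose vertices stand for sets of original vertices.
Two sets are joined by a black edge if all possible edges between them are present, and by a red edge if some are present and some are not.
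The \emph{twin-width} $\tww(G)$ is the least $d$ for which $G$ can be contracted with all red degrees at most~$d$ throughout.

Twin-width is bounded on classes of bounded treewidth or clique-width and on proper minor-closed classes.
First-order model checking is fixed-parameter tractable when a contraction sequence of bounded red degree is supplied~\cite{tww1}.
Since the running time depends on the red degree, one wants to know how twin-width compares numerically with other parameters.
For the treewidth $\tw(G)$, Jacob and Pilipczuk~\cite{JP} proved that $\tww(G) \leq 3 \cdot 2^{\tw(G)-1}$.
Twin-width is also bounded by a function of the grid number $\gn(G)$~\cite{tww1} and by a function of the oriented twin-width $\otww(G)$~\cite{tww6}; both are defined in Section~\ref{sec:other}.
Adding an \emph{apex}, that is, one new vertex with any neighborhood, at most doubles the twin-width, up to an additive constant~\cite{tww1}.

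Bonnet and Déprés obtained lower bounds in all four settings from one theorem.
Recall that a \emph{feedback vertex set} is a set of vertices whose deletion leaves a forest.

\begin{theorem}[\cite{BD}]\label{thm:BD}
If $0<\varepsilon \leq 1/2$ and $t>1/\varepsilon$ is an integer, then some graph with a feedback vertex set of size $t$ has twin-width greater than $2^{(1-\varepsilon)t}$.
\end{theorem}

Their graph is a complete $2^t$-ary tree with $t$ apices, and its depth is doubly exponential in~$t$.
Their proof, the only one we know of, goes through nine claims.
It first shows that the apices stay uncontracted during an initial segment of the sequence.
It then uses two properties of tree nodes, one of them recursive, to select a critical trigraph and a long path of uncontracted nodes.
Finally it climbs the branches hanging from this path, and extracts many distinct contracted sets by an iterated pigeonhole argument.

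\begin{question}\label{q:simple}
Can Theorem~\ref{thm:BD} be proved without analyzing the order of the contractions?
\end{question}

\paragraph*{Our contribution.}
We answer Question~\ref{q:simple} positively, with a self-contained proof of a slightly stronger statement.

\begin{theorem}\label{thm:main}
For every integer $t \geq 2$, there are a graph $G_t$ and a set $X$ of $t$ of its vertices such that $G_t-X$ is a tree and $\tww(G_t) \geq 2^t-1$.
\end{theorem}

Theorem~\ref{thm:BD} follows in its whole range, as $\varepsilon t>1$ gives $2^{(1-\varepsilon)t}<2^{t-1} \leq 2^t-1$.

The proof looks at the set $S$ of internal nodes of the tree that have been merged with another internal node.
If the red degrees are below $2^t-1$, then few edges join $S$ to the remaining internal nodes.
This leaves only polynomially many possible values for $|S|$, in terms of the depth.
But $|S|$ grows by at most two per contraction, so it takes exponentially many values.
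All trigraphs of the sequence are treated alike, and the apices may be contracted at any time.
Thus none of the three stages above is needed.

The graph $G_t$ is that of~\cite{BD}, with the depth reduced to $2^{7t}$.
Claim~\ref{clm:heavy} adapts an idea from the same paper: contracting a node forces some of its children together, which creates red edges at the apices.
The count of the possible sizes of a set with few boundary edges (Claim~\ref{clm:sum}) is due to Bharadwaj and Chandran~\cite{BC}, who used it to improve isoperimetric bounds of Otachi and Yamazaki~\cite{OY}; we include its few lines of proof.
What we add is the reduction of the twin-width bound to this count.
It is in the spirit of the result of Bonnet, Kim, Reinald, and Thomassé~\cite{tww6} that, in sparse graphs, bounding the total number of red edges and contracted sets amounts to bounding the pathwidth.

The consequences drawn in~\cite{BD} carry over as follows.

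\begin{corollary}\label{cor:tw}
For every integer $w \geq 3$, the largest twin-width of a graph of treewidth at most $w$ lies between $2^{w-1}-1$ and $3 \cdot 2^{w-1}$.
\end{corollary}

\begin{corollary}\label{cor:other}
There are graphs $G$ of arbitrarily large twin-width that satisfy both $\tww(G) \geq 2^{\gn(G)-2}-1$ and $\tww(G) \geq 2^{\otww(G)-1}-1$.
\end{corollary}

\begin{corollary}\label{cor:apex}
For every $0<\varepsilon<1$, there are graphs $G$ of arbitrarily large twin-width with a vertex $v$ such that $\tww(G)>(2-\varepsilon)\tww(G-v)$.
\end{corollary}

We do not know how to close the gap, a factor of about three, in Corollary~\ref{cor:tw}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple.
In a rooted tree, the \emph{depth} of a node is its distance to the root, and a node is \emph{internal} if it has a child.
We write $\mathbf 1_S$ for the indicator function of a set~$S$.

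We work with partitions instead of trigraphs.
A \emph{partition sequence} of a graph $G$ starts with the partition of $V(G)$ into singletons, merges two parts at each step, and ends with $\{V(G)\}$.
Two distinct parts of a partition are \emph{red-adjacent} if there are both an edge and a non-edge of $G$ between them.
The \emph{red degree} of a part counts the parts red-adjacent to it.
So $\tww(G) \leq d$ means that $G$ has a partition sequence in which all red degrees are at most~$d$.

Call two parts \emph{close} if they are equal or red-adjacent.
This relation is symmetric, and the following is immediate from the definitions.

\begin{observation}\label{obs:close}
If a vertex $w$ is adjacent to exactly one of two vertices of a part $P$, then the part containing $w$ is close to $P$.
\end{observation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $t \geq 2$, and set $k=2^t$ and $h=k^7$.

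\medskip

\textbf{Construction of $G_t$.}
Take the rooted tree $T$ in which every internal node has $k$ children and every leaf has depth $h$.
Add an independent set $X$ of $t$ new vertices.
For each internal node, assign the $k$ subsets of $X$ bijectively to its $k$ children, and join each child to the vertices of its subset.
The resulting graph is $G_t$, and $G_t-X=T$.
We denote by $I$ the set of internal nodes of~$T$.

\begin{lemma}\label{lem:tww}
$\tww(G_t) \geq k-1$.
\end{lemma}

\begin{proof}
Suppose that $G_t$ has a partition sequence with all red degrees at most $k-2$, and consider any one of its partitions.
Every part is close to at most $k-1$ parts.
Call a part \emph{heavy} if it contains at least two nodes of $I$, and let $S$ be the set of nodes of $I$ that lie in heavy parts.

\begin{claim}\label{clm:heavy}
There are at most $tk^2$ heavy parts.
\end{claim}

\begin{proofofclaim}
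Let $P$ be heavy, and take distinct $u,v \in P \cap I$ with $v$ at least as deep as $u$.
The $k$ children of $v$ are adjacent to $v$ and not to $u$, so by Observation~\ref{obs:close} they lie in parts close to $P$.
There are at most $k-1$ such parts, so one of them, say $Q$, contains two children of $v$.
Some $x \in X$ is adjacent to exactly one of these two children, hence the part of $x$ is close to $Q$.
There are $t$ choices for $x$, then fewer than $k$ for $Q$, and then fewer than $k$ for~$P$.
\end{proofofclaim}

\begin{claim}\label{clm:boundary}
Fewer than $k^5$ edges join $S$ to $I \setminus S$.
\end{claim}

\begin{proofofclaim}
Let $P$ be heavy, and let $W$ be the set of nodes of $I \setminus S$ with a neighbor in $P \cap I$.
By the definition of $S$, the nodes of $W$ lie in pairwise distinct parts, all different from $P$.
At most one of them is adjacent to all of $P \cap I$, since $T$ has no 4-cycle.
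The others lie in parts red-adjacent to $P$, so $|W| \leq k-1$.
As $T$ has maximum degree $k+1$, at most $k^2$ edges join $P \cap I$ to $I \setminus S$.
By Claim~\ref{clm:heavy}, the total over all heavy parts is at most $tk^4<k^5$.
\end{proofofclaim}

For $v \in I$, let $n(v)$ be the number of nodes of $I$ in the subtree rooted at $v$, including $v$.
Let $A=\{0\} \cup \{\pm n(v) : v \in I\}$.
Since $n(v)$ depends only on the depth of $v$, we have $|A| \leq 2h+1$.

\begin{claim}\label{clm:sum}
$|S|$ is a sum of $k^5$ elements of $A$, with repetitions allowed.
\end{claim}

\begin{proofofclaim}
Set $\delta(r)=\mathbf 1_S(r)$ for the root $r$, and $\delta(v)=\mathbf 1_S(v)-\mathbf 1_S(p)$ for every other $v \in I$, where $p$ is the parent of $v$.
The sum of $\delta$ along the path from $r$ to a node $w \in I$ telescopes to $\mathbf 1_S(w)$.
Summing over all $w \in I$ gives
\[ |S|=\sum_{v \in I} \delta(v)\,n(v). \]
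Every term belongs to $A$.
It vanishes unless $v$ is the root or the lower end of an edge between $S$ and $I \setminus S$.
By Claim~\ref{clm:boundary} at most $k^5$ terms are nonzero, and we pad these with zeros.
\end{proofofclaim}

Now let the partition run through the sequence.
The set $A$ stays the same, so by Claim~\ref{clm:sum}, $|S|$ takes at most $(2h+1)^{k^5}$ values.
On the other hand, $|S|$ starts at $0$ and ends at $|I| \geq k^{h-1}$.
It grows by at most two per step, because each of the two merged parts contains at most one node of $I \setminus S$.
Hence it takes more than $k^{h-1}/2$ values.
This is a contradiction, as $h=k^7$ and $k \geq 4$ give
\[ (2h+1)^{k^5} \leq k^{8k^5} \leq k^{h/2} \leq k^{h-1}/2. \qedhere \]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and thus of Theorem~\ref{thm:BD}.
The rest of the paper derives the corollaries, along the same lines as~\cite{BD}.

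Adding $X$ to every bag of a tree-decomposition of $T$ of width~1 shows that $\tw(G_t) \leq t+1$.
Together with the upper bound of~\cite{JP}, this gives Corollary~\ref{cor:tw}.

If Corollary~\ref{cor:apex} failed for some $\varepsilon$, there would be a constant $c \geq 2$ such that $\tww(G) \leq \max\{c,(2-\varepsilon)\tww(G-v)\}$ for all $G$ and $v$.
Trees have twin-width at most~2~\cite{tww1}, so adding the vertices of $X$ to $T$ one by one would give $\tww(G_t) \leq c(2-\varepsilon)^t$.
For large $t$ this contradicts Theorem~\ref{thm:main}.

\section{Oriented twin-width and grid number}\label{sec:other}

Corollary~\ref{cor:other} follows from Theorem~\ref{thm:main} and the two upper bounds below.
Both come from~\cite{BD}; we recall the arguments, which work for any depth.

Given a partition of $V(G)$, draw an arc from a part $P$ to another part $Q$ when some vertex of $Q$ has both a neighbor and a non-neighbor in $P$.
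The \emph{oriented twin-width} of $G$ is the least $d$ such that some partition sequence keeps all out-degrees at most~$d$~\cite{tww6}.

\begin{lemma}[\cite{BD}]\label{lem:otww}
$\otww(G_t) \leq t+1$.
\end{lemma}

\begin{proof}
Process the internal nodes from the deepest to the root.
When $v$ is reached, the subtree of each child of $v$ forms one part.
Merge these parts one by one, and then merge the result with $\{v\}$.
At all times, at most one node of $T$ outside a given non-singleton part has a neighbor in it, so this part has out-degree at most $|X|+1$.
Singletons have out-degree~0.
Once the root is processed, $t+1$ parts remain, and we merge them in any order.
\end{proof}

An \emph{$m$-grid minor} of a $0,1$-matrix is a division of its rows into $m$ intervals and of its columns into $m$ intervals such that all $m^2$ cells contain a~1.
The \emph{grid number} of $G$ is the least $m$ such that, for some ordering of $V(G)$, the adjacency matrix has no $(m+1)$-grid minor.

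\begin{lemma}[\cite{BD}]\label{lem:gn}
$\gn(G_t) \leq t+2$.
\end{lemma}

\begin{proof}
Let $\prec$ list $X$ first, and then $T$ in breadth-first order.
Suppose that there is a $(t+3)$-grid minor.
Its last three row intervals and last three column intervals avoid $X$.
The antidiagonal of the nine cells they form gives edges $a_1b_1$, $a_2b_2$, $a_3b_3$ of $T$ with $a_1 \prec a_2 \prec a_3$ and $b_3 \prec b_2 \prec b_1$.
Either $a_i$ is the parent of $b_i$ for two indices $i$, or $b_i$ is the parent of $a_i$ for two indices $i$.
In both cases two nodes appear in the order opposite to that of their parents, which cannot happen in a breadth-first order.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BC}
B.~V.~Subramanya Bharadwaj and L.~Sunil Chandran.
\newblock Bounds on isoperimetric values of trees.
\newblock {\em Discrete Mathematics}, 309(4):834--842, 2009.
\newblock arXiv:math/0701587.

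\bibitem{BD}
Édouard Bonnet and Hugues Déprés.
\newblock Twin-width can be exponential in treewidth.
\newblock {\em Journal of Combinatorial Theory, Series B}, 161:1--14, 2023.
\newblock arXiv:2204.07670.

\bibitem{tww6}
Édouard Bonnet, Eun~Jung Kim, Amadeus Reinald, and Stéphan Thomassé.
\newblock Twin-width VI: the lens of contraction sequences.
\newblock In {\em Proceedings of SODA 2022}, pages 1036--1056. SIAM, 2022.
\newblock arXiv:2111.00282.

\bibitem{tww1}
Édouard Bonnet, Eun~Jung Kim, Stéphan Thomassé, and Rémi Watrigant.
\newblock Twin-width I: tractable FO model checking.
\newblock {\em Journal of the ACM}, 69(1):3:1--3:46, 2022.

\bibitem{JP}
Hugo Jacob and Marcin Pilipczuk.
\newblock Bounding twin-width for bounded-treewidth graphs, planar graphs, and bipartite graphs.
\newblock In {\em Proceedings of WG 2022}, volume 13453 of {\em LNCS}, pages 287--299. Springer, 2022.
\newblock arXiv:2201.09749.

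\bibitem{OY}
Yota Otachi and Koichi Yamazaki.
\newblock A lower bound for the vertex boundary-width of complete $k$-ary trees.
\newblock {\em Discrete Mathematics}, 308, 2008.
\newblock doi:10.1016/j.disc.2007.05.014.

\end{thebibliography}
\end{document}
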